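\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\!\langle #2|}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}

\begin{document}

\title[Higher-Rank Numerical Ranges and Residue Classes]
{Higher-Rank Numerical Ranges and Residue Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} 15A60, 47A12.}
\thanks{{\it Key words and phrases.} Hermitian matrices, higher-rank
numerical range, compression-values, alternating partitions.}

\begin{abstract}
We give a short proof of the theorem of Choi, Kribs and {\.Z}yczkowski
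that describes the rank-$k$ numerical range of a Hermitian matrix.
Grouping the eigenvectors by index modulo $k$ produces the required
projections for all dimensions, ranks and multiplicities at once, with no
induction and no separate cases.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

In this note we simplify the proof of the basic theorem on higher-rank
numerical ranges of Hermitian matrices. These sets were introduced by Choi,
Kribs and {\.Z}yczkowski \cite{CKZ} as a tool for finding quantum error
correcting codes.

For an $N\times N$ complex matrix $T$ and $1\leq k\leq N$, the
{\it rank-$k$ numerical range} is
\[
\Lambda_k(T)=\{\lambda\in\bbC : PTP=\lambda P
\text{ for an orthogonal projection $P$ of rank $k$}\}.
\]
Its elements are called {\it compression-values}, and $\Lambda_1(T)$ is the
usual numerical range $W(T)$. The main result of \cite{CKZ}, Theorem~2.4
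there, determines $\Lambda_k(A)$ for Hermitian $A$, both as an interval
between two eigenvalues and as an intersection of ordinary numerical ranges.

The work lies in finding a projection for each point of the interval. In
\cite{CKZ} the $k$ lowest eigenvalues are paired with the $k$ highest. These
two groups overlap when $2k>N$, and the case of a one-point interval is
treated by a second, iterative construction that follows the multiplicities
in the spectrum. See \cite{HMP} for a later account of the argument. The
interval can also be read off from the imbedding theorem of Fan and Pall
\cite{FP}, or from the description of $\Lambda_k(T)$ for arbitrary $T$ by Li
and Sze \cite{LS}, but these are harder results that contain it.

We replace the pairs by the residue classes of the indices modulo $k$. These
are always disjoint, and each of them contains one of the first $k$ indices
and one of the last $k$. The closest earlier argument is that of Choi,
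Holbrook, Kribs and {\.Z}yczkowski \cite[Corollary~4.4]{CHKZ}, who use the
same classes for a unitary matrix with distinct eigenvalues when $k$ divides
$N$. Our observation is that on the real line neither hypothesis is needed,
so that this one partition proves the whole Hermitian theorem. The device of
taking one vector from each of several disjoint groups of basis vectors goes
back at least to Knill, Laflamme and Viola \cite{KLV}, and the partition
itself is the familiar alternating partition of Tverberg theory (see, for
example, \cite{BLN}). The two easy inclusions are proved as in \cite{CKZ}.

The complete proof is in \S~\ref{S:values}; it uses only the spectral
theorem and a dimension count. In \S~\ref{S:construction} we write out the
projections and look at some small cases, and in \S~\ref{S:conclude} we
compare the proof with the shortest alternative known to us.

\section{Compression-Values}\label{S:values}

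We write $[a,b]=\{x\in\bbR: a\leq x\leq b\}$, so that $[a,b]$ is empty when
$a>b$.

\begin{thm}[Choi, Kribs and {\.Z}yczkowski]\label{mainthm}
Suppose that $A$ is Hermitian of size $N$, that $a_1\leq\dots\leq a_N$ are
its eigenvalues repeated according to multiplicity, and that
$1\leq k\leq N$. Then
\[
\Lambda_k(A)\;=\;\bigcap_V W(V^*AV)\;=\;[a_k,a_{N-k+1}],
\]
the intersection being over all isometries $V:\bbC^{N-k+1}\to\bbC^N$. In
particular, $\Lambda_k(A)$ is a non-degenerate closed interval, a single
point, or empty, according as $a_k$ is less than, equal to, or greater than
$a_{N-k+1}$.
\end{thm}

\Prf Choose an orthonormal basis with $A\ket{\psi_j}=a_j\ket{\psi_j}$. For
non-empty $S\subseteq\{1,\dots,N\}$, let $\V_S$ be the span of the
$\ket{\psi_j}$ with $j\in S$. If $\ket{\phi}=\sum_j c_j\ket{\psi_j}$, then
$\me{\phi}{A}{\phi}=\sum_j|c_j|^2a_j$, and so
\begin{equation}\label{range}
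\big\{\me{\phi}{A}{\phi} : \ket{\phi}\in\V_S,\ \|\phi\|=1\big\}
=[a_{\min S},a_{\max S}].
\end{equation}
We show that
$\Lambda_k(A)\subseteq\bigcap_V W(V^*AV)\subseteq[a_k,a_{N-k+1}]
\subseteq\Lambda_k(A)$.

Let $PAP=\lambda P$ with $P$ of rank $k$. For any $V$, the ranges of $P$ and
$V$ have dimensions adding up to $N+1$, so they share a unit vector
$\ket{\phi}=V\ket{\xi}$. Then
$\lambda=\me{\phi}{A}{\phi}=\me{\xi}{V^*AV}{\xi}\in W(V^*AV)$.

Next take $V$ with range $\V_S$, for $S=\{k,\dots,N\}$ and for
$S=\{1,\dots,N-k+1\}$. By Eq.~\eqref{range}, the two sets $W(V^*AV)$ are
$[a_k,a_N]$ and $[a_1,a_{N-k+1}]$, which intersect in $[a_k,a_{N-k+1}]$.

Finally, let $\lambda\in[a_k,a_{N-k+1}]$, and split $\{1,\dots,N\}$ into its
residue classes $S_1,\dots,S_k$ modulo $k$. Any $k$ consecutive indices meet
every class, so $\min S_r\leq k$ and $\max S_r\geq N-k+1$. By
Eq.~\eqref{range}, each $\V_{S_r}$ contains a unit vector $\ket{\phi_r}$
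with $\me{\phi_r}{A}{\phi_r}=\lambda$. The spaces $\V_{S_r}$ are mutually
orthogonal and invariant under $A$, so the $\ket{\phi_r}$ are orthonormal
and $\me{\phi_r}{A}{\phi_s}=\lambda\delta_{rs}$. Thus the rank-$k$
projection $P=\sum_r\kb{\phi_r}{\phi_r}$ satisfies $PAP=\lambda P$. \bx

\begin{rem}
{\rm Let $A_r$ be the restriction of $A$ to $\V_{S_r}$. The least elements
of the classes are $1,\dots,k$ and the greatest are $N-k+1,\dots,N$, in some
order. Hence
\[
A=A_1\oplus\dots\oplus A_k
\qquad\text{and}\qquad
\Lambda_k(A)=W(A_1)\cap\dots\cap W(A_k).
\]
So one decomposition of $A$, fixed in advance, accounts for every
compression-value. The formula also holds when $\Lambda_k(A)$ is empty.}
\end{rem}

\section{Residue-Class Construction}\label{S:construction}

The vectors in the proof are easy to write down. Number the classes so that
$r\in S_r$, and let $r'=r+k\lfloor (N-r)/k\rfloor$ be the greatest element
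of $S_r$. Given $\lambda\in\Lambda_k(A)$, we may take
\[
\ket{\phi_r}=\sqrt{\frac{a_{r'}-\lambda}{a_{r'}-a_r}}\;\ket{\psi_r}
+\sqrt{\frac{\lambda-a_r}{a_{r'}-a_r}}\;\ket{\psi_{r'}}
\]
if $a_r<a_{r'}$, and $\ket{\phi_r}=\ket{\psi_r}$ otherwise. In particular,
$P$ can be chosen real when $A$ is real.

For $(N,k)=(4,2)$ the classes are $\{1,3\}$ and $\{2,4\}$, and we recover
one of the two pairings listed in \cite[\S~3]{CKZ}. For $(N,k)=(5,3)$ they
are $\{1,4\}$, $\{2,5\}$ and $\{3\}$, and the singleton forces
$\lambda=a_3$. For $(N,k)=(4,3)$ they are $\{1,4\}$, $\{2\}$ and $\{3\}$.
Here $\Lambda_3(A)$ is non-empty exactly when $a_2=a_3$, and the range of
$P$ is then spanned by $\ket{\psi_2}$, $\ket{\psi_3}$ and a combination of
$\ket{\psi_1}$ and $\ket{\psi_4}$. The last two examples fall under the
second construction of \cite{CKZ}. In the present proof the eigenvectors
that have to stay unpaired are simply the classes with one element.

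\section{Concluding Remark}\label{S:conclude}

The shortest other route that we know to the inclusion
$[a_k,a_{N-k+1}]\subseteq\Lambda_k(A)$ is the classical construction of an
isotropic subspace for a Hermitian form; compare \cite[\S~4]{CKZ} and, in
inductive form, the treatment of normal matrices in \cite{LS}. For each
$\lambda$, one sorts the eigenvalues of $A-\lambda I$ into $n_+$ positive,
$n_-$ negative and $n_0$ zero ones. One then builds two families of vectors,
from the kernel and from pairs of opposite sign, checks that
$n_0+\min\{n_+,n_-\}\geq k$, and discards the surplus. That argument is
already elementary, but the proof above dispenses with the sorting, the
second family and the count. It yields exactly $k$ vectors, all for the same
reason, from a partition that depends on neither $\lambda$ nor the
multiplicities.

The order of the real line is essential. If $U$ is unitary of size $5$ with
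the fifth roots of unity as eigenvalues, then $0\in\Lambda_2(U)$
\cite[\S~2]{CKZ}. But any partition of the spectrum into two classes has a
class of at most two points, and the convex hull of that class misses $0$.
Thus partitions alone cannot give the description for normal matrices that
was conjectured in \cite{CKZ} and proved in \cite{LS}.

\begin{thebibliography}{9}

\bibitem{CKZ}
M.-D. Choi, D.~W. Kribs and K. {\.Z}yczkowski,
{\it Higher-rank numerical ranges and compression problems},
Linear Algebra Appl. \textbf{418}, 828--839 (2006); arXiv:math/0511278.

\bibitem{HMP}
J. Holbrook, N. Mudalige and R. Pereira,
{\it Normal matrix compressions}, arXiv:1203.3908.

\bibitem{FP}
K. Fan and G. Pall,
{\it Imbedding conditions for Hermitian and normal matrices},
Canad. J. Math. \textbf{9}, 298--304 (1957).

\bibitem{LS}
C.-K. Li and N.-S. Sze,
{\it Canonical forms, higher rank numerical ranges, totally isotropic
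subspaces, and matrix equations},
Proc. Amer. Math. Soc. \textbf{136}, 3013--3023 (2008); arXiv:0706.1536.

\bibitem{CHKZ}
M.-D. Choi, J.~A. Holbrook, D.~W. Kribs and K. {\.Z}yczkowski,
{\it Higher-rank numerical ranges of unitary and normal matrices},
Oper. Matrices \textbf{1}, 409--426 (2007); arXiv:quant-ph/0608244.

\bibitem{KLV}
E. Knill, R. Laflamme and L. Viola,
{\it Theory of quantum error correction for general noise},
Phys. Rev. Lett. \textbf{84}, 2525--2528 (2000); arXiv:quant-ph/9908066.

\bibitem{BLN}
B. Bukh, P.-S. Loh and G. Nivasch,
{\it Classifying unavoidable Tverberg partitions},
J. Comput. Geom. \textbf{8}, 174--205 (2017).

\end{thebibliography}
\end{document}
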